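\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\title{Segre invariants of vector bundles over the reals, local fields and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

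\begin{abstract}
We determine the optimal form of the Nagata--Mukai--Sakai bound for line subbundles of a rank $n$ vector bundle on a pointed curve of genus $g$, over every local field. Over the reals, the complex bound $(n-1)g$ survives in odd rank and must be replaced by $ng$ in even rank. Over a non-archimedean local field, the optimal bound is $ng$ in every rank. Over a number field, it is $ng$ on every pointed curve as soon as $n\geq 2g$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

In 1970, M.~Nagata proved that a complex ruled surface over a curve of genus $g$ has a section of self-intersection at most $g$ (see \cite{Nagata}). S.~Mukai and F.~Sakai extended this result to vector bundles of any rank (see \cite{MukaiSakai}). Both theorems require an algebraically closed ground field. Over an arbitrary field, and for a base curve with a rational point, the Riemann--Roch theorem gives the bound $2g$ instead of $g$. In this paper, we find the optimal bound for line subbundles over every local field, in every rank and every genus. In particular, a real ruled surface can have no real section of self-intersection less than $2g$. The obstruction comes from elliptic curves, and a degeneration shows that the contributions of $g$ elliptic curves add up.

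We first fix our conventions and describe the problem.

\subsubsection*{Some notations}
Unless it is called stable, a \emph{curve} over a field $k$ is smooth, projective and geometrically connected, has genus $g\geq 1$, and is equipped with a rational point $o$. We write $J$ for its Jacobian, so that $J(k)$ is the group of line bundles of degree $0$. Vector bundles and subbundles are defined over the ground field, and $n\geq 2$ throughout. The \emph{local fields} are $\R$, $\C$ and the finite extensions of $\mathbb{Q}_p$ and $\mathbb{F}_p((t))$.

\subsection{Introduction and motivation}

\begin{definition}
The \emph{Segre invariant} of a rank $n$ vector bundle $E$ on a curve $X$ is
$$s(E)=\min\{\deg E-n\deg L \;:\; L\subset E \text{ is a line subbundle}\}.$$
We denote by $\gamma_n(X)$ the largest Segre invariant of a rank $n$ vector bundle on $X$, and by $\gamma_k(n,g)$ the largest value of $\gamma_n(X)$ among the curves of genus $g$ over $k$.
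\end{definition}

For $n=2$, the number $s(E)$ is the smallest self-intersection of a section of the ruled surface $\PP(E)$. In general, $\gamma_n(X)$ is the logarithmic analogue of the Hermite constant for the function field of $X$. The Riemann--Roch theorem gives
\begin{equation}\label{eq-Minkowski}
\gamma_n(X)\leq ng
\end{equation}
over every field. This is the function field version of Minkowski's first theorem (see, for instance, \cite{Thunder}). Over $\C$, one has $\gamma_n(X)=(n-1)g$ by \cite{Nagata,MukaiSakai,Hirschowitz}.

The geometric theory is well developed. When the expected number of maximal line subbundles is finite, it equals $n^g$. This goes back to C.~Segre for $n=2$; see W.~Oxbury \cite{Oxbury} for all $n$, and Y.~Holla \cite{Holla} for subbundles of higher rank. Recent extensions to principal bundles and to singular curves are given in \cite{HitchingZamora,Debnath}.

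Much less is known when $k$ is not algebraically closed. Over finite fields, the constant was studied by C.~Hurlburt and J.~Thunder \cite{HurlburtThunder}. More recently, R.~Blache and E.~Hallouin \cite{BlacheHallouin} constructed ruled surfaces with large arithmetic Segre invariant over curves whose class number is not too large. We are not aware of a previous determination of $\gamma_k(n,g)$ for $k=\R$ or for a $p$-adic field.

Over $\R$, this is a question about enumerative problems without real solutions. The idea of producing such problems by specializing to a real elliptic curve is used by J.~Koll\'ar in \cite{Kollar} for rational curves in $\C P^3$. His examples have finitely many complex solutions. To reach equality in \eqref{eq-Minkowski}, we must exclude real points from a space of solutions of expected dimension $g-1$.

\subsection{Main results}

\begin{theorem}\label{thm-local}
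Let $k$ be a local field. For all $n\geq 2$ and $g\geq 1$, one has
$$\gamma_k(n,g)=\begin{cases}
(n-1)g & \text{if } k=\C, \text{ or if } k=\R \text{ and } n \text{ is odd},\\
ng & \text{otherwise}.
\end{cases}$$
In the first case, $\gamma_n(X)=(n-1)g$ for every curve $X$ of genus $g$.
\end{theorem}

The \emph{topological type} of a real curve $X$ records its genus $g$, the number $r\geq 1$ of components of $X(\R)$, and whether $X$ is \emph{separating}, that is, whether $X(\C)\setminus X(\R)$ is disconnected. The non-separating types are those with $r\leq g$. The separating types are those with $r\leq g+1$ and $r\equiv g+1 \bmod 2$ (see \cite{GrossHarris}). The next theorem shows that the topological type does not affect the optimal bound, except in rank $2$.

\begin{theorem}\label{thm-types}
Fix a topological type of genus $g$ with $r\geq 1$ real components.
\begin{enumerate}
\item For every even $n\geq 4$, some real curve $X$ of this type satisfies $\gamma_n(X)=ng$.
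\item If the type is non-separating or if $r=g+1$, then some real curve $X$ of this type satisfies $\gamma_2(X)=2g$. In the remaining cases, some real curve of this type satisfies $\gamma_2(X)\geq g+r-1$.
\item Every separating real curve $X$ with $g=2$ and $r=1$ satisfies $\gamma_2(X)=2$.
\end{enumerate}
\end{theorem}

We do not determine the optimal rank $2$ bound for the separating types with $g\geq 3$ and $r\leq g-1$.

The extremal curves in these theorems are close to the boundary of the moduli space. Over a number field, no degeneration is needed.

\begin{theorem}\label{thm-number}
Let $X$ be a curve of genus $g$ over a number field. If $X$ admits a morphism to $\PP^1$ whose degree is at least $2$ and divides $n$, then $\gamma_n(X)=ng$. In particular, $\gamma_n(X)=ng$ for every $X$ and every $n\geq 2g$.
\end{theorem}

The paper is organized as follows. In Section~\ref{sec-void}, we express $\gamma_n(X)$ as a vanishing problem on the Jacobian, and we establish the bounds that hold on every curve. Section~\ref{sec-degeneration} deals with degenerations to curves of compact type. In Section~\ref{sec-separating}, we study separating curves of genus $2$, on which rank $2$ behaves differently from the higher even ranks. The three theorems are proved in Section~\ref{sec-proofs}. Section~\ref{sec-applications} contains consequences for ruled surfaces and for real interpolation.

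\section{Vector bundles without twisted sections}\label{sec-void}

In this section, we reformulate the problem (Lemma~\ref{lem-reformulation}). We then prove a lower bound by a dimension count (Proposition~\ref{prop-lower}) and an upper bound by a parity argument (Proposition~\ref{prop-parity}).

\subsection{Void bundles}
We fix an algebraic closure $\bar k$ containing all the finite extensions under consideration. The following definition also applies to a stable curve of compact type. In that case, $J$ is the abelian variety of line bundles having degree $0$ on every geometric component.

\begin{definition}
Let $K/k$ be a finite extension. A vector bundle $F$ on $X_K$ is \emph{$k$-void} if
$$H^0(X_{\bar k},F\otimes L)=0\quad\text{for every } L\in J(k).$$
\end{definition}

Note that the bundle is defined over $K$, whereas the twists are rational over $k$. A $k$-void bundle satisfies $\chi(F)\leq 0$. Direct sums and locally free subsheaves of $k$-void bundles are $k$-void. In particular, elementary modifications at $o$ lower the Euler characteristic by any prescribed amount while preserving the rank and voidness.

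\begin{lemma}\label{lem-reformulation}
For every curve $X$ over $k$, one has
$$\gamma_n(X)=ng+\max\{\chi(E)\;:\; E \text{ is a $k$-void bundle of rank $n$ on } X\}.$$
In particular, Inequality \eqref{eq-Minkowski} holds.
\end{lemma}

\begin{proof}
A line bundle $L$ of degree $e\geq 0$ contains the degree $0$ line bundle $L(-eo)$. Hence $E$ is $k$-void if and only if all its line subbundles have negative degree. In this case,
$$s(E)\geq \deg E+n=ng+\chi(E),$$
with equality when the maximal degree of a line subbundle is $-1$. Every bundle can be brought to this last situation by twisting with a multiple of $o$, and twisting does not change the Segre invariant.
\end{proof}

\begin{lemma}\label{lem-direct}
Let $X$ be a curve over $k$, and let $\pi\colon X_K\to X$ be the projection. If $F$ is a $k$-void bundle of rank $\rho$ on $X_K$ with $\chi(F)=0$, then $\pi_*F$ is a $k$-void bundle of rank $\rho[K:k]$ on $X$ with $\chi(\pi_*F)=0$.
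\end{lemma}

\begin{proof}
The morphism $\pi$ is finite and flat. By the projection formula, we have $H^i(X,\pi_*F\otimes L)=H^i(X_K,F\otimes\pi^*L)$ for all $i$ and all $L\in J(k)$.
\end{proof}

\subsection{Bounds valid on every real or complex curve}

\begin{proposition}\label{prop-lower}
Let $k\in\{\R,\C\}$. Every curve $X$ of genus $g$ over $k$ carries a $k$-void bundle of rank $n$ and Euler characteristic $-g$.
\end{proposition}

\begin{proof}
Fix $a\geq 2g-1$. The pairs $(L,[u])$, where $L\in J(\C)$ and $0\neq u\in H^0(X_\C,L(ao))^{\oplus n}$, form a projective bundle $P$ over $J_\C$. Its dimension is $N-1$, where
$$N=g+n(a+1-g).$$
A point $x\in X(k)$ and a non-zero linear form $\lambda$ on $k^n$ define the closed subset $\{\lambda(u(x))=0\}$ of $P$. Since $X(k)$ is infinite, this subset can be made to avoid any given finite subset of $P$, with $x$ outside any given finite subset of $X(k)$.

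We can therefore choose $(x_1,\lambda_1),\dots,(x_N,\lambda_N)$ successively, with distinct $x_i$, so that each new condition lowers the dimension of every irreducible component of the locus defined by the previous ones. The $N$ conditions then have no common solution. Thus the kernel of the surjection
$$\cO_X(ao)^{\oplus n}\longrightarrow\bigoplus_{i=1}^N k_{x_i}$$
defined by the $\lambda_i$ is $k$-void. Its Euler characteristic is $n(a+1-g)-N=-g$.
\end{proof}

The computation in the next proof is the classical one behind the number $n^g$; compare \cite{MukaiSakai,Oxbury}.

\begin{proposition}\label{prop-parity}
Suppose that $k=\C$, or that $k=\R$ and $n$ is odd. Every $k$-void bundle $E$ of rank $n$ on a curve of genus $g$ over $k$ satisfies $\chi(E)\leq -g$.
\end{proposition}

\begin{proof}
Otherwise, after passing to a subsheaf, we may assume that $\chi(E)=1-g$. Let $\mathcal P$ be the Poincar\'e bundle on $X\times J$ normalized at $o$, and let $q$ be the projection to $J$. Choose $D=mo$ with $m\geq g$ so large that $H^1(E(D)\otimes L)=0$ for all $L\in J(\C)$. The sheaves
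$$\mathcal A=q_*(E(D)\otimes\mathcal P)\quad\text{and}\quad \mathcal B=q_*\big((E(D)\otimes\mathcal P)|_{D\times J}\big)$$
are vector bundles of ranks $nm+1-g$ and $nm$. The kernel of the restriction map $\mathcal A\to\mathcal B$ at $L$ is $H^0(E\otimes L)$.

Let $Z\subset J$ be the locus where this map is not injective. Its expected codimension is $g$. By the Thom--Porteous formula \cite[Theorem 14.4]{Fulton}, the class $c_g(\mathcal B-\mathcal A)$ is represented by a zero-cycle on the $k$-scheme $Z$, whatever the dimension of $Z$ may be.

Let $\theta$ be the class of the theta divisor. The Grothendieck--Riemann--Roch theorem gives $\ch(\mathcal A-\mathcal B)=1-g-n\theta$ in the rational cohomology of $J(\C)$. Hence $c(\mathcal B-\mathcal A)=e^{n\theta}$, and our zero-cycle has degree
$$n^g\,\frac{\theta^g}{g!}=n^g.$$
In particular, $Z$ is not empty. If $k=\R$ and $n$ is odd, then $Z$ has a closed point of odd degree, which is a real point. In both cases $Z(k)\neq\emptyset$, contrary to the voidness of $E$.
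\end{proof}

\section{Degeneration to curves of compact type}\label{sec-degeneration}

Throughout this section, $k$ is a local field and $K/k$ is a finite separable extension. We construct void line bundles in genus $1$ (Lemma~\ref{lem-elliptic}), show that voidness survives smoothing (Proposition~\ref{prop-open}), and deduce a gluing statement (Proposition~\ref{prop-gluing}). Degenerations to unions of elliptic curves are a standard tool since the work of D.~Eisenbud and J.~Harris \cite{EisenbudHarris}. They were applied to complex maximal subbundles by M.~Teixidor i Bigas \cite{Teixidor}.

\subsection{Elliptic curves}

\begin{lemma}\label{lem-elliptic}
If $K\neq k$ and $X$ is a curve of genus $1$ over $k$, then $X_K$ carries a $k$-void line bundle of Euler characteristic $0$.
\end{lemma}

\begin{proof}
By the inverse function theorem, a local parameter at $o$ defined over $k$ maps a neighborhood of $o$ in $X(K)$ onto a neighborhood of $0$ in $K$. The latter is not contained in $k$, so there exists a point $x\in X(K)\setminus X(k)$. The class of $F=\cO(x-o)$ does not lie in $J(k)$. For every $L\in J(k)$, the line bundle $F\otimes L$ is thus non-trivial of degree $0$ and has no non-zero section.
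\end{proof}

\subsection{Smoothing}
Let $X_0$ be a stable curve of compact type and of genus at least $2$ over $k$. The Hilbert scheme of tricanonically embedded stable curves provides a smooth $k$-variety $T$, a point $t_0\in T(k)$, and a family $\mathcal X\to T$ of stable curves that is versal at $t_0$ and has fiber $X_0$ there (see \cite[\S 1]{DeligneMumford}). The curves $X_t$ are smooth over a dense Zariski open subset of $T$. Since $T$ is smooth, this subset meets every neighborhood of $t_0$ in $T(k)$.

After shrinking $T$, all fibers are of compact type. The relative Jacobian $\mathcal J\to T$ is then an abelian scheme (see \cite[\S\S 9.2 and 9.4]{BLR}). As $k$ is locally compact, the map $\mathcal J(k)\to T(k)$ is proper.

\begin{proposition}\label{prop-open}
Suppose that $(X_0)_K$ carries a $k$-void bundle $F_0$. For every $t\in T(k)$ close enough to $t_0$, the curve $(X_t)_K$ carries a $k$-void bundle with the same rank and Euler characteristic as $F_0$.
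\end{proposition}

\begin{proof}
Let $\cO(1)$ be a relatively ample line bundle on $\mathcal X$. Choose $m$ such that $F_0(m)$ is globally generated and $H^1(F_0(m))=0$. We obtain an exact sequence of vector bundles
$$0\longrightarrow R\longrightarrow\cO(-m)^{\oplus N}\longrightarrow F_0\longrightarrow 0.$$
It defines a $K$-point $q_0$ of the open subscheme $\mathcal Q$ of the relative Quot scheme of $\mathcal X_K\to T_K$ that parametrizes locally free quotients with the rank and the Hilbert polynomial of $F_0$.

The bundle $R^\vee\otimes F_0$ is a quotient of $F_0(m)^{\oplus N}$, so $\Ext^1(R,F_0)=0$. Therefore $\mathcal Q\to T_K$ is smooth at $q_0$ (see \cite[Proposition 2.2.7]{HuybrechtsLehn}). By the implicit function theorem, it has a continuous section $t\mapsto q(t)\in\mathcal Q(K)$ on a neighborhood of $t_0$ in $T(K)$, with $q(t_0)=q_0$. Let $F_t$ be the quotient corresponding to $q(t)$.

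Let $Z\subset\mathcal Q\times_{T_K}\mathcal J_K$ be the set of pairs $(F,L)$ such that $H^0(F\otimes L)\neq 0$. A universal line bundle exists \'etale locally on $T$, so $Z$ is closed by semicontinuity. If the proposition were false, there would be points $t_i\to t_0$ in $T(k)$ and classes $L_i\in\mathcal J_{t_i}(k)$ with $(q(t_i),L_i)\in Z$. By properness, a subsequence of the $L_i$ converges to some $L\in\mathcal J_{t_0}(k)$. Then $(q_0,L)\in Z$, which contradicts the voidness of $F_0$.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop-gluing}
For $i\in\{1,2\}$, let $X_i$ be a curve of genus $g_i$ over $k$, and let $F_i$ be a $k$-void bundle of rank $\rho$ on $(X_i)_K$. Then there exist a curve $X$ of genus $g_1+g_2$ over $k$ and a $k$-void bundle $F$ of rank $\rho$ on $X_K$ such that
$$\chi(F)=\chi(F_1)+\chi(F_2).$$
If $k=\R$ and $X_i(\R)$ has $r_i$ components, then $X(\R)$ has $r_1+r_2-1$ components, and $X$ is separating if and only if both $X_1$ and $X_2$ are.
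\end{proposition}

\begin{proof}
Let $X_0$ be obtained by identifying the base points $o_1$ and $o_2$. It is stable of compact type, with Jacobian $J_1\times J_2$. Let $F_0$ be obtained by gluing $F_1$ and $F_2(o_2)$ along any isomorphism of their fibers at the node. For every $L=(L_1,L_2)\in J_1(k)\times J_2(k)$, restriction to the first component gives an exact sequence
$$0\longrightarrow F_2\otimes L_2\longrightarrow F_0\otimes L\longrightarrow F_1\otimes L_1\longrightarrow 0.$$
Hence $F_0$ is $k$-void and $\chi(F_0)=\chi(F_1)+\chi(F_2)$.

We take for $X$ a smooth fiber $X_t$ with $t$ close to $t_0$, and we apply Proposition~\ref{prop-open}. Since $X_1(k)$ is infinite, $X_0$ has a smooth rational point. Thus $X(k)\neq\emptyset$ by the implicit function theorem.

Now let $k=\R$. Near the node, the smoothing has the form $xy=u$ with real coordinates $x,y$ and $u\in\R^*$. The quotient of this annulus by conjugation is a strip. Thus the quotient of $X(\C)$ by conjugation is a boundary connected sum of the corresponding quotients for $X_1$ and $X_2$. It has $r_1+r_2-1$ boundary circles, and it is orientable exactly when both summands are. The last assertion follows, since a real curve is separating if and only if this quotient is orientable.
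\end{proof}

\section{Separating curves of genus 2}\label{sec-separating}

Gluing real elliptic curves never produces a separating curve with $r<g+1$. The missing piece is a separating curve of genus $2$ with connected real part. We show that suitable curves of this type carry the bundles we need in real rank at least $4$ (Proposition~\ref{prop-genus2}), and that none of them does in real rank $2$ (Proposition~\ref{prop-rank2}).

\subsection{A pair of conjugate elliptic curves}

\begin{proposition}\label{prop-genus2}
For every $\rho\geq 2$, there exists a separating real curve $X$ of genus $2$ with connected real part such that $X_\C$ carries an $\R$-void bundle of rank $\rho$ and Euler characteristic $0$.
\end{proposition}

\begin{proof}
Let $C$ be a complex elliptic curve with origin $p$, and let $\iota$ be multiplication by $-1$. Let $X_0$ be the real stable curve obtained from $C$ and its conjugate $\overline C$ by identifying $p$ with $\bar p$, the real structure exchanging the two components. The real points of its Jacobian are the pairs $(L,\overline L)$ with $L\in\Pic^0(C)$.

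By \cite{Atiyah}, there exists a stable bundle $A$ of rank $\rho$ and degree $1$ on $C$. The bundle $B=\iota^*(A^\vee(p))$ is stable of degree $\rho-1>0$. After trivializing the fiber of $\cO(p)$ at $p$, we identify $B_p$ with $A_p^\vee$.

Let $L\in\Pic^0(C)$. Stability gives
$$h^0(A\otimes L)=1\quad\text{and}\quad h^0(B\otimes L)=\rho-1.$$
The stable bundles $A(-p)$ and $B(-p)$ have negative degree, so evaluation at $p$ is injective on both spaces of sections. Its images define a line $\ell(L)\subset A_p$ and a hyperplane of $A_p^\vee$.

We claim that this hyperplane is the annihilator $\ell(L)^\perp$. Since $\iota^*L\cong L^{-1}$, the sections of $B\otimes L$ correspond to those of $A^\vee(p)\otimes L^{-1}$. Pairing one of these with a section of $A\otimes L$ gives a section of $\cO(p)$. Every section of $\cO(p)$ vanishes at $p$, and the claim follows.

Choose a positive definite Hermitian form $h$ on $A_p$, linear in the first variable. The rule $v\mapsto h(\cdot,v)$ is a linear isomorphism from $A_p$ to the conjugate space of $A_p^\vee$, which is the fiber of $\overline B$ at $\bar p$. We use it to glue $A$ and $\overline B$ into a bundle $F_0$ on $(X_0)_\C$. We have
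$$\chi(F_0)=1+(\rho-1)-\rho=0.$$
Consider a section of $F_0\otimes(L,\overline L)$, and let $v\in A_p$ be its value at the node. Its restriction to $C$ gives $v\in\ell(L)$, and its restriction to $\overline C$ gives $h(\cdot,v)\in\ell(L)^\perp$. Hence $h(v,v)=0$, so $v=0$ and the section vanishes. Thus $F_0$ is $\R$-void.

The node is the only real point of $X_0$, and its real smoothings have the form $x^2+y^2=u$. By versality, there are points $t\in T(\R)$ arbitrarily close to $t_0$ with $u>0$. For these, $X_t(\R)$ is the vanishing circle, which disconnects $X_t(\C)$. We conclude by Proposition~\ref{prop-open}.
\end{proof}

\subsection{The obstruction in rank 2}
The intersection count in the following proof is an instance of the argument behind the complex orientation formulas of V.\,A.~Rokhlin and N.\,M.~Mishachev (see \cite{Rokhlin}).

\begin{proposition}\label{prop-rank2}
Let $X$ be a separating real curve of genus $2$ with connected real part. Every $\R$-void bundle $E$ of rank $2$ on $X$ satisfies $\chi(E)\leq -2$.
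\end{proposition}

\begin{proof}
Otherwise, we may assume that $\chi(E)=-1$, so that $\deg E=1$. We reach a contradiction in two steps.

\smallskip
\textit{Step 1. Construction of a plane quintic.} Since $\chi(E(o))=1$, there is a non-zero map $\cO(-o)\to E$. Its image is a subbundle because $E$ is void. We get an exact sequence
$$0\longrightarrow\cO(-o)\longrightarrow E\longrightarrow Q\longrightarrow 0$$
with $\deg Q=2$, and voidness prevents it from splitting. The line bundle $H=K_X\otimes Q(o)$ has degree $5$ and embeds $X$ in $\PP^3$. By Serre duality, the extension class defines a real point $e$ of this $\PP^3$.

For an effective divisor $D$, the inclusion $Q(-D)\subset Q$ lifts to $E$ if and only if the extension class vanishes on $H^0(H(-D))$. This means that $e$ lies in the linear span of $D$. If $D$ is real of degree $2$, then $Q(-D)$ is real of degree $0$ and cannot lift. Hence $e$ lies on no line spanned by a real effective divisor of degree $2$. In particular, $e\notin X$.

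Projection from $e$ is therefore a real morphism $f\colon X\to\PP^2$. It is injective on $X(\R)$ and immersive at every real point. Moreover, $f^{-1}(\R P^2)=X(\R)$: if $z$ were non-real with $f(z)$ real, then $f(z)=f(\bar z)$, and $e$ would lie on the span of $z+\bar z$. Since $5$ is prime and $f(X)$ is not a line, $f$ is birational onto a quintic. The sum of the $\delta$-invariants of its singularities is $6-2=4$.

\smallskip
\textit{Step 2. Intersection of the two halves.} Let $X_+$ and $X_-$ be the components of $X(\C)\setminus X(\R)$. Their images lie in $W=\C P^2\setminus\R P^2$, where they meet in finitely many points. Each intersection is between distinct branches of the quintic and contributes its multiplicity to the $\delta$-invariant. Thus
\begin{equation}\label{eq-halves}
f(X_+)\cdot f(X_-)\leq 4.
\end{equation}

The circle $f(X(\R))$ is embedded in $\R P^2$, and it is not contractible because $5$ is odd. It is therefore ambient isotopic to the real part of a real line $\Lambda$. Multiplication by $i$ identifies the tangent and normal bundles of $\R P^2$ in $\C P^2$. Letting the isotopy act on a tubular neighborhood through its differential, we extend it to an isotopy of $\C P^2$ commuting with conjugation. It makes $f(X(\C))$ tangent to $\Lambda(\C)$ along $\Lambda(\R)$. After a further small equivariant isotopy, the two surfaces coincide near $\R P^2$. These isotopies preserve the intersection number in \eqref{eq-halves}.

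Label the two halves $\Lambda_\pm$ of the line so that $\Lambda_\pm$ agrees with $f(X_\pm)$ near $\R P^2$. The differences $Z_\pm=f(X_\pm)-\Lambda_\pm$ are compact cycles in $W$. Their degrees in $\C P^2$ are equal by symmetry and add up to $5-1$, so both are $2$.

The manifold $W$ deformation retracts onto the conic $x_0^2+x_1^2+x_2^2=0$. Hence both $Z_+$ and $Z_-$ are homologous in $W$ to this conic, which meets each of $\Lambda_+$ and $\Lambda_-$ once. As $\Lambda_+\cap\Lambda_-=\emptyset$, we obtain
$$f(X_+)\cdot f(X_-)=Z_+\cdot Z_-+Z_+\cdot\Lambda_-+\Lambda_+\cdot Z_-=4+1+1=6.$$
This contradicts \eqref{eq-halves}.
\end{proof}

\section{Proofs of main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-local}}
Suppose first that $k=\C$, or that $k=\R$ and $n$ is odd. By Propositions~\ref{prop-lower} and~\ref{prop-parity}, the largest Euler characteristic of a $k$-void bundle of rank $n$ is $-g$ on every curve. Lemma~\ref{lem-reformulation} gives $\gamma_n(X)=(n-1)g$.

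In the other cases, $k$ has a separable extension $K$ whose degree $m\geq 2$ divides $n$. We take $K=\C$ if $k=\R$, and the unramified extension of degree $n$ if $k$ is non-archimedean. We start from Lemma~\ref{lem-elliptic} and apply Proposition~\ref{prop-gluing} $g-1$ times, adding one elliptic curve each time. This produces a curve $X$ of genus $g$ and a $k$-void line bundle $F$ on $X_K$ with $\chi(F)=0$. By Lemma~\ref{lem-direct}, the bundle $(\pi_*F)^{\oplus n/m}$ is $k$-void, of rank $n$ and of Euler characteristic $0$. Hence $\gamma_n(X)=ng$, and \eqref{eq-Minkowski} gives $\gamma_k(n,g)=ng$. \qed

\subsection{Proof of Theorem~\ref{thm-types}}
We use three kinds of real curves:
\begin{itemize}
\item[(a)] elliptic curves with two real components, which are separating;
\item[(b)] elliptic curves with one real component, which are non-separating;
\item[(c)] the genus $2$ curves of Proposition~\ref{prop-genus2}.
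\end{itemize}
By Proposition~\ref{prop-gluing}, the non-separating type $(g,r)$ is obtained from $r-1$ curves of kind (a) and $g+1-r$ curves of kind (b). The separating type $(g,r)$ is obtained from $r-1$ curves of kind (a) and $\frac12(g+1-r)$ curves of kind (c).

Let $n=2\rho$. The complexification of a curve of kind (a) or (b) carries an $\R$-void bundle of rank $\rho$ with $\chi=0$, namely a direct sum of line bundles given by Lemma~\ref{lem-elliptic}. For $\rho\geq 2$, Proposition~\ref{prop-genus2} supplies such a bundle for kind (c). We glue these bundles with $K=\C$ and apply Lemmas~\ref{lem-direct} and~\ref{lem-reformulation}. This proves (i). It also proves the first assertion of (ii), where no curve of kind (c) is needed.

For the second assertion of (ii), take a separating curve of genus $g+1-r$ with connected real part. By Proposition~\ref{prop-lower}, it carries a real void bundle of rank $2$ with $\chi=r-1-g$. Each curve of kind (a) carries a real void bundle of rank $2$ with $\chi=0$. Attaching $r-1$ of them by Proposition~\ref{prop-gluing}, now with $K=\R$, we obtain a curve $X$ of the required type such that
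$$\gamma_2(X)\geq 2g+(r-1-g)=g+r-1.$$

Finally, (iii) follows from Propositions~\ref{prop-lower} and~\ref{prop-rank2} together with Lemma~\ref{lem-reformulation}. \qed

\subsection{Proof of Theorem~\ref{thm-number}}
Let $k$ be the number field, and let $f\colon X\to\PP^1$ have degree $m\geq 2$ dividing $n$. As in the proof of Theorem~\ref{thm-local}, it suffices to find an extension $K/k$ of degree $m$ and a $k$-void line bundle of degree $g-1$ on $X_K$. We rely on the following results, in which $k'$ is a finite extension of $k$.
\begin{itemize}
\item \emph{Hilbert's irreducibility theorem.} The field $k$ is not a thin subset of itself. Moreover, a thin subset of $k'$ meets $k$ in a thin subset of $k$ (see \cite[Chapter 3]{SerreTopics}).
\item \emph{N\'eron's specialization theorem.} If $\mathcal A$ is an abelian variety over $k'(t)$, then the specialization $\mathcal A(k'(t))\to\mathcal A_c(k')$ is defined and injective for all $c\in k'$ outside a thin set (see \cite[\S 11.1]{SerreLectures}).
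\item \emph{Faltings' theorem.} If $Y$ is a closed subvariety of an abelian variety over a number field $K$, then $Y(K)$ is covered by finitely many translates of abelian subvarieties, each translate being contained in $Y$ (see \cite{Faltings}).
\end{itemize}
The use of specialization to produce new points in extensions of prescribed degree is classical; compare \cite{FreyJarden}.

Choose $k'$ so that all the endomorphisms of $J_{\bar k}$ are defined over $k'$. Let $\alpha\colon X\to J$ be the map $x\mapsto[x-o]$.

\smallskip
\textit{Step 1. There is a point $x\in X(\bar k)$ of degree $m$ such that $\mu=\alpha(x)$ satisfies $\varphi(\mu)\notin J(k')$ for every non-zero endomorphism $\varphi$ of $J_{\bar k}$.}

Let $\mathcal A$ be the Weil restriction of $J_{k'(X)}$ along the extension $k'(X)/k'(t)$ defined by $f$. Then $\mathcal A(k'(t))$ is the group of morphisms $X_{k'}\to J_{k'}$. At a regular value $c$ of $f$, specialization is the restriction of morphisms to $f^{-1}(c)$. The values $c\in k'$ for which this fiber is reducible over $k'$ form a thin set.

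By the first two results above, there is therefore a regular value $c\in k$ such that $f^{-1}(c)$ is irreducible over $k'$ and specialization at $c$ is injective. Let $x$ be a geometric point of this fiber. For $\varphi\neq 0$ and $a\in J(k')$, the morphism $\varphi\circ\alpha-a$ is non-constant, because $\alpha(X)$ generates $J$. Its restriction to $f^{-1}(c)$ is thus non-zero. By irreducibility, it does not vanish at $x$, as required.

\smallskip
\textit{Step 2. Some multiple of $\mu$ gives a void line bundle.}

Put $K=k(x)$, and consider the theta divisor
$$\Theta=\{L\in J\;:\;H^0(L((g-1)o))\neq 0\}.$$
Suppose that for every $j\in\Z$ there is an $a_j\in J(k)$ such that $j\mu+a_j\in\Theta(K)$. By Faltings' theorem, there are indices $j\neq j'$ whose points lie in the same translate of an abelian subvariety $B\neq J_{\bar k}$. Hence
$$(j-j')\mu+a_j-a_{j'}\in B.$$
By Poincar\'e's reducibility theorem, some non-zero endomorphism $\psi$ vanishes on $B$. The non-zero endomorphism $(j-j')\psi$ then sends $\mu$ to $\psi(a_{j'}-a_j)\in J(k')$, contrary to Step~1.

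So there is a $j$ such that $j\mu+J(k)$ does not meet $\Theta$. In other words, the line bundle $\cO(j(x-o)+(g-1)o)$ on $X_K$ is $k$-void, which proves the first assertion. If $n\geq 2g$, the linear system $|no|$ has no base point and contains a pencil defining a morphism of degree $n$ to $\PP^1$. This proves the second assertion. \qed

\section{Applications}\label{sec-applications}

\subsection{Ruled surfaces}
The sections of $\PP(E)\to X$ correspond to the line subbundles $L$ of the rank $2$ bundle $E$, and the section given by $L$ has self-intersection $\deg E-2\deg L$. The case $n=2$ of our theorems thus reads as follows.

\begin{corollary}
Let $k$ be a number field or a local field other than $\C$, and let $g\geq 1$. There is a ruled surface $\PP(E)$ over a curve of genus $g$ over $k$ whose sections defined over $k$ all have self-intersection at least $2g$. The value $2g$ cannot be increased.
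\end{corollary}

\begin{proof}
For local fields, this is Theorem~\ref{thm-local}. For number fields, apply Theorem~\ref{thm-number} to the smooth model of $y^2=x^{2g+1}+1$. The last assertion is \eqref{eq-Minkowski}.
\end{proof}

\subsection{Real interpolation}
Let $X$ be a real curve. A \emph{real configuration} of size $N$ is a conjugation-invariant set of $N$ pairs $(x_i,H_i)$, where the $x_i$ are distinct points of $X(\C)$ and the $H_i$ are hyperplanes of $\C P^{n-1}$. We look for morphisms $f\colon X\to\PP^{n-1}$ such that $f(x_i)\in H_i$ for all $i$. For $n=2$, this amounts to prescribing $N$ values of a meromorphic function. The expected dimension of the space of solutions of degree $d$ is
\begin{equation}\label{eq-expected}
nd-(n-1)(g-1)-N.
\end{equation}

\begin{proposition}
Let $X$ be a real curve with $\gamma_n(X)=ng$. For every sufficiently large multiple $N$ of $n$, there is a non-empty open set of real configurations of size $N$ for which every real solution has degree at least $g+N/n$.
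\end{proposition}

\begin{proof}
Let $E$ be a real void bundle of rank $n$ with $\chi(E)=0$. Let $a$ be so large that $E^\vee(ao)$ is globally generated. By Kleiman's transversality theorem, $n$ general real sections of this bundle have a determinant with simple zeros. The number of these zeros is
$$N=\deg E^\vee(ao)=n(a+1-g).$$
By duality, $E(-ao)$ is the subsheaf of $\cO_X^{\oplus n}$ consisting of the local sections whose value at each zero $x_i$ lies in a certain hyperplane $H_i$. The pairs $(x_i,H_i)$ form a real configuration.

A real solution $f$ of degree $d$ gives a non-zero map $f^*\cO(-1)(ao)\to E$. As $E$ is void, we get $a-d\leq -1$, that is, $d\geq g+N/n$. The bundles defined by nearby real configurations are still void, by semicontinuity and the compactness of $J(\R)$. The same bound therefore holds for them.
\end{proof}

\begin{remark}
For $d=g-1+N/n$, the number \eqref{eq-expected} equals $g-1$. By Theorem~\ref{thm-types}, we thus obtain open sets of real incidence problems, of arbitrarily large expected dimension, without any real solution in any given projective space of odd dimension.
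\end{remark}

\subsection{Further comments}
Three questions are left open. First, we do not know whether $g+r-1$ is the optimal rank $2$ bound for every separating type. By Theorem~\ref{thm-types}, it is optimal for $r=g+1$ and for $(g,r)=(2,1)$. Second, for $n$ even, our degeneration gives no information on $\gamma_n(X)$ for real curves far from the boundary of the moduli space. Third, our results apply to subbundles of rank $1$ and, by duality, of rank $n-1$. We have not determined the optimal real bounds for subbundles of intermediate rank.

\end{document}
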